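# Computational limits of robust mean estimation under convex and orthosymmetric constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately a constrained mean can be estimated in a given running time when an adversary corrupts a fraction $\epsilon$ of $N$ observations. To every origin-symmetric convex set $K\subset\mathbb R^n$ and every budget $m$ we attach a geometric quantity $\Gamma_m$. Under Gaussian noise, a convex program of size $(mn)^{O(\log\log n)}$ attains error $\tilde O(\epsilon)$ from $\tilde O(\Gamma_m/\epsilon^2)$ samples. We prove a matching statistical query lower bound. For solid orthosymmetric sets, convex or not, we obtain the trade-off at every time scale. Time $n^{O(D)}$ gives squared error $\tilde O(\mathfrak R+\psi_D^2)$ whenever $\psi_D^2\le\epsilon$, where $\mathfrak R$ is the minimax risk and $\psi_D$ is determined by overlaps of random supports. A lower bound for polynomials of degree $2D$ matches the second term. The results cover every model of structured sparsity, and they reveal a statistical-computational gap over Besov bodies. The estimators use a list computed from $K$ before the data are seen.

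## 1 Introduction

Prasadan and Neykov [22] found the minimax rate of robust mean estimation under an arbitrary star-shaped constraint. Their estimator runs tournaments over exponentially large packings, and the first question they leave open is what efficient algorithms can achieve. The same rate cannot be expected in general. For $k$-sparse means, about $k/\epsilon^2$ samples suffice statistically, while efficient methods appear to need $k^2/\epsilon^2$. What is missing is a computational counterpart of the local entropy formula, one that reads the best efficient performance off the geometry of the constraint. We give such formulas.

The clean observations are $\mu+\xi_i$, $i\in[N]$, where $\mu$ belongs to a known set $K\subseteq\mathbb R^n$. The $\xi_i$ are independent $\mathcal N(0,I)$ vectors unless stated otherwise. An adversary inspects the sample and replaces at most $\epsilon N$ points, and we observe the result $X_1,\dots,X_N$. We assume that $\epsilon$ is known, $N^{-1/2}\le\epsilon\le1/8$, and $n\ge4$. By [22], the minimax risk under squared Euclidean loss is

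$$\mathfrak R\asymp\max(\eta^{*2},\epsilon^2)\wedge\operatorname{diam}(K)^2,$$

where $\eta^*$ solves the local entropy equation of $K$. Table 1 summarizes our results.

**Table 1.** The quantities $\Gamma_m$ and $\psi_D$ are defined in Section 1.2.

| Constraint | Noise | Guarantee | Time | Lower bound |
|---|---|---|---|---|
| Symmetric convex | Gaussian | Error $\tilde O(\epsilon)$ if $N\ge\tilde O(\Gamma_m/\epsilon^2)$ (Thm. 3.5) | $(mn)^{O(\log\log n)}N^{O(1)}$ | Statistical queries (Thm. 2.1) |
| Solid | Isotropic sub-Gaussian | Squared error $\tilde O(\mathfrak R+\psi_D^2)$ if $\psi_D^2\le\epsilon$ (Thm. 4.2) | $n^{O(D)}N^{O(1)}$ | Degree $2D$ (Thm. 2.2) |

Both upper bounds come from one principle. If $K$ supports no hard prior, then there is a short list of subspaces, which we call *containers*, such that every relevant signal has a noticeable projection on one of them. Each projection is far too small to survive the adversary alone. We combine many of them and certify the empirical variance of the combination. For general convex sets the summands may be long and nearly cancel, and we need a recursive certificate to handle this.

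Three qualifications apply.

* The lower bounds are proved for statistical queries and low-degree polynomials. They are evidence of hardness for general algorithms, not proofs of it. Our estimators use spectral computations and are not themselves in these classes.
* The bounds match up to logarithmic factors in the sample size and in the error.
* The containers are computed from $K$ and the parameters before the data are seen. We count the length of the list in the running time, but not the time needed to find it. The lower bounds allow the same preparation.

### 1.1 Related Literature

Efficient unconstrained estimators are due to [6, 16]. We use their idea of reweighting the sample until its covariance looks correct. Our pair weights are a fragment of the sum-of-squares relaxation of [14].

Under constraints, the closest results concern sparsity. The algorithm of [1] uses $\tilde O(k^2/\epsilon^2)$ samples, and [7] extends it beyond Gaussian noise. Lower bounds appear in [8, 3], from which we take our contaminating mixture. Neykov [20] gives efficient estimators for certain type-2 bodies, and [21] treats symmetric norm balls without corruption. Li and Neykov [18] study robust detection for quadratically convex sets. The general method of [23] assumes an oracle for quadratic maximization. To our knowledge, matching upper and lower bounds were not known for a general class of constraints in which a gap can occur.

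Feldman [12] characterizes the number of statistical queries that a problem requires, but not the running time. Our quantity $\Gamma_m$ is an average correlation in the sense of [13]. The low-degree method is surveyed in [15]; see [4] for its relation to statistical queries and [5] for its limits as a predictor of hardness. A time trade-off like ours is known for sparse PCA [9]. The Cauchy–Schwarz step in our certificate iterates a device familiar from odd-order tensors. The word container is borrowed from combinatorics [2].

### 1.2 Notation and Definitions

We write $\|\cdot\|$ for the Euclidean norm and $P_U$ for the projection on a subspace $U$. For $S\subseteq[n]$, $x_S$ is the restriction of a vector and $H_S$ is the principal submatrix of $H$. Constants $C,c>0$ are absolute, except that they may depend on the sub-Gaussian parameter of the noise. The symbols $\tilde O$ and $\tilde\asymp$ hide powers of $\log(mnN)$. As usual, we treat semidefinite programs as solvable in polynomial time and ignore numerical precision.

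**Definition 1.1.** Let $K=-K$ be convex. Fix $R\ge2$ and $m\ge1$, and put

$$T(\delta)=\{\nu+e:\ \nu\in K,\ \|\nu\|=R\delta,\ \|e\|\le\delta\}.$$

For a finitely supported law $\pi$ of a vector $b$, let

$$\operatorname{cor}_m(\pi)=\max_{A:\ \pi(A)\ge1/m}\big\|\mathbb E[bb^\top\mid b\in A]\big\|_F .$$

Define $\Gamma_m(\delta)=\sup_\pi(R\delta)^4/\operatorname{cor}_m(\pi)^2$, the supremum being over such laws on $T(\delta)$. If $T(\delta)$ is empty, set $\Gamma_m(\delta)=0$.

Points of $T(\delta)$ have norm between $R\delta/2$ and $3R\delta/2$. So $(2/3)^4\le\Gamma_m(\delta)\le16n$ when $T(\delta)$ is nonempty. Since $tT(\delta)\subseteq T(t\delta)$ for $t\le1$, the function $\Gamma_m$ is non-increasing. In Table 1, $\Gamma_m=\Gamma_m(\epsilon)$ and $R$ is at most polylogarithmic.

**Definition 1.2.** A set $K$ is *solid* if $\mu\in K$ and $|\nu_i|\le|\mu_i|$ for all $i$ imply $\nu\in K$. For a nonempty family $\mathcal S$ of subsets of $[n]$ and an integer $D\ge1$, let

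$$\omega_D(\mathcal S)=\min_\pi\big(\mathbb E|S\cap S'|^D\big)^{1/D},$$

where $S,S'$ are independent draws from a law $\pi$ on $\mathcal S$. With $\mathcal S(a,s)=\{S:|S|=s,\ a1_S\in K\}$, define

$$\psi_D^2=\sup\big\{sa^2:\ \mathcal S(a,s)\ne\varnothing,\ a^4\omega_D(\mathcal S(a,s))\le\epsilon^2/N\big\},$$

with $\sup\varnothing=0$. Also put $\eta_0^2=\sup_{\mu\in K}\sum_i\min(\mu_i^2,1/N)$.

Solid sets are star-shaped, and they need not be convex or bounded. The next lemma turns a quadratic form into containers.

**Lemma 1.3.** Let $Q\succeq0$ with $\|Q\|_F=1$, and let $U_u$ be the span of its first $u$ eigenvectors. Then for all $b$,

$$b^\top Qb\le\sqrt{\log(en)}\ \max_{u\le n}\|P_{U_u}b\|^2/\sqrt u .$$

*Proof.* Let $q_1\ge\dots\ge q_n$ be the eigenvalues and put $q_{n+1}=0$. Then $Q=\sum_u(q_u-q_{u+1})P_{U_u}$, and

$$\sum_u(q_u-q_{u+1})\sqrt u=\sum_uq_u(\sqrt u-\sqrt{u-1})\le\Big(\sum_u1/u\Big)^{1/2}.\qquad\square$$

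### 1.3 Organization

Section 2 gives the lower bounds. Section 3 treats symmetric convex sets and Section 4 treats solid sets. Section 5 contains examples, and Section 6 lists open problems. The longer proofs are in the appendices.

## 2 Lower Bounds

Put $p=\epsilon/2$. Both bounds use the mean-zero mixtures

$$Q_b=(1-p)\,\mathcal N(b,I)+p\,\mathcal N\big(-\tfrac{1-p}{p}\,b,\ I\big).$$

In the statistical query model, the data law $Q$ is any law within total variation distance $\epsilon$ of $\mathcal N(\mu,I)$. The algorithm submits functions $f:\mathbb R^n\to[0,1]$. The oracle $\mathrm{VSTAT}(N)$ returns $\bar f=\mathbb E_Qf$ up to an error of $\max\big(1/N,\sqrt{\bar f(1-\bar f)/N}\big)$, the accuracy of $N$ samples.

**Theorem 2.1.** Let $K$ be symmetric and convex, and put $\Gamma=\Gamma_m(\epsilon)$. Suppose that

$$\Gamma\ge2600R^8,\qquad N\le\frac{\Gamma}{200R^4\epsilon^2},\qquad m\ge16N^2e^{18R^2}.$$

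Then no algorithm making at most $\sqrt m/100$ queries to $\mathrm{VSTAT}(N)$ has error below $R\epsilon/2$ with probability $2/3$ for every $\mu\in K$ and every admissible $Q$.

If the first condition fails, Theorem 3.5 shows that $\tilde O(R^8/\epsilon^2)$ samples suffice.

### 2.1 Low-Degree Lower Bound

**Theorem 2.2.** Let $K$ be solid, $1\le D\le N\epsilon^2$ and $\psi_D>0$. There is a random $\mu\in K$ with $\|\mu\|\ge\psi_D/15$ and the following property. If $\mathbb P_1=\mathbb E_\mu Q_\mu^{\otimes N}$ and $\mathbb P_0=\mathcal N(0,I)^{\otimes N}$, then every polynomial $f$ of degree at most $2D$ in the data satisfies

$$|\mathbb E_1f-\mathbb E_0f|\le\tfrac1{10}\sqrt{\operatorname{Var}_0f}.$$

Under $\mathbb P_1$ there are at most $\epsilon N$ outliers, except with probability $e^{-\epsilon N/6}$. A robust estimator with error below $\psi_D/30$ would therefore distinguish $\mathbb P_0$ from $\mathbb P_1$ through its norm. This is the usual low-degree evidence that such an error is out of reach.

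## 3 Upper Bound for Symmetric Convex Sets

### 3.1 A Reweighted Mean

In this subsection the noise vectors are i.i.d., centered and sub-Gaussian, with identity covariance. Put $g=N-\lfloor\epsilon N\rfloor$. Given a convex set $\mathcal H$ of symmetric matrices, we look for $H\in\mathcal H$, weights $w_i\in[0,1]$ and symmetric weights $w_{ij}\ge0$ such that

$$\sum_iw_i=g,\quad w_{ij}\le w_i,\quad\sum_jw_{ij}=gw_i,\quad\frac1{2N^2}\sum_{i,j}w_{ij}(X_i-X_j)(X_i-X_j)^\top\preceq I+H.\tag{3.1}$$

The output is $\hat\mu=g^{-1}\sum_iw_iX_i$. This is a convex feasibility problem.

Call a vector $v$ with $\|v\|\le1$ *$k$-regular* if the numbers $z_i=\langle v,\xi_i\rangle$ satisfy

$$\bar z^2\le\frac{C_0k}N,\qquad\Big|\frac1N\sum z_i^2-\|v\|^2\Big|\le C_0\Big(\sqrt{\frac kN}+\frac kN\Big),\qquad\frac1N\sum p_iz_i^2\le C_0\Big(\epsilon\log\frac1\epsilon+\frac kN\Big),$$

the last for all $p\in[0,1]^N$ with $\sum p_i\le4\epsilon N$.

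**Lemma 3.1.** Let $\mathcal T$ be a symmetric subset of the unit ball, and let $k\ge1$ be at least its squared Gaussian width. For a suitable $C_0$, all $v\in\mathcal T$ are $k$-regular with probability at least $1-Ce^{-k}$.

**Proposition 3.2.** If $H^*=N^{-1}\sum_i\xi_i\xi_i^\top-I$ belongs to $\mathcal H$, then (3.1) is feasible. Every solution satisfies, for every $k$-regular $v$,

$$\langle v,\hat\mu-\mu\rangle^2\le C\big(k/N+\epsilon^2\log(1/\epsilon)+\epsilon|v^\top Hv|\big).$$

We now need test vectors $v$ that detect every long point of $K$, and a tractable set $\mathcal H$ on which $v^\top Hv$ is small.

### 3.2 Constructing the Containers

For a finite family $\mathcal U$ of nonzero subspaces, put $c_U=(\dim U)^{1/4}$. Define the seminorm $\|b\|_{\mathcal U}=\max_U\|P_Ub\|/c_U$ and its dual

$$\|v\|_*=\inf\Big\{\sum_Uc_U\|v_U\|:\ v=\sum_Uv_U,\ v_U\in U\Big\}.$$

**Lemma 3.3.** Suppose $\Gamma=\Gamma_m(\delta)>0$ and let $\lambda^4=64\Gamma\log(en)$. There is a family $\mathcal U$ of at most $Cmn^3$ subspaces, all with $c_U\le2\lambda$, with the following property. Let

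$$\mathcal T=\{v:\|v\|\le1,\ \|v\|_*\le\lambda\},\qquad h(x)=\sup_{v\in\mathcal T}\langle v,x\rangle .$$

Then $h(\nu)\ge\delta$ for every $\nu\in K$ with $\|\nu\|\ge R\delta$.

### 3.3 A Recursive Certificate

It is tempting to constrain only the blocks $P_UHP_{U'}$. The block between a line and a container of dimension $u$ then costs an extra factor $u^{1/4}$. Nor can we treat containers of different dimensions separately, because the components of a short vector $v$ may be long. We instead constrain $HP_UH$ and certify that constraint recursively.

Fix a depth $L\ge1$ and put $\beta=C(L\log(mn))^2$ with $C$ large. For an integer $M\ge1$, let $\mathcal H_0(M)$ be the set of symmetric $H$ with $\|H\|_{\rm op}\le\beta n/\sqrt M$. For $l\ge1$, let $\mathcal H_l(M)$ be the set of symmetric $H$ such that, for every $U\in\mathcal U$ with $u=\dim U\le M$,

$$HP_UH\preceq\frac{\beta u}M(2I+H^U)\quad\text{for some }H^U\in\mathcal H_{l-1}(u).\tag{3.2}$$

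By a Schur complement, (3.2) is a linear matrix inequality in $(H,H^U)$. So $\mathcal H_L(N)$ has a semidefinite description of size $(mn)^{O(L)}$.

**Lemma 3.4.** (a) Under Gaussian noise, $H^*\in\mathcal H_L(N)$ with probability at least $1-1/(2n)$.

(b) If $N\ge(2\lambda)^4$, then all $H\in\mathcal H_L(N)$ and $v\in\mathcal T$ satisfy

$$|v^\top Hv|\le8\beta\,n^{2^{-L}}\lambda^2/\sqrt N .$$

*Proof of (b).* List the containers as $U_1,U_2,\dots$ in order of non-decreasing dimension, and write $c_j=c_{U_j}$. Decompose $v=\sum_jv_j$ with $v_j\in U_j$ and $\sum_jc_j\|v_j\|\le\lambda$. Put $\bar v_j=\sum_{i\le j}v_i$. The partial sums are short, because they differ from $v$ only by components in large containers:

$$\max(\|\bar v_{j-1}\|,\|\bar v_j\|)\le\|v\|+\sum_{i\ge j}\|v_i\|\le1+\lambda/c_j\le3\lambda/c_j.\tag{3.3}$$

Put $\theta_l=8\beta n^{2^{-l}}$. We show by induction on $l$ that

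$$|\bar v_i^\top H\bar v_i|\le\theta_l\lambda^2/\sqrt M\quad\text{whenever }H\in\mathcal H_l(M)\text{ and }\dim U_i\le M.$$

For $l=0$ this follows from $\|\bar v_i\|\le\lambda$.

Let $l\ge1$, $j\le i$ and $u=\dim U_j$, and let $x$ be $\bar v_{j-1}$ or $\bar v_j$. By (3.2), (3.3) and the induction hypothesis for $H^{U_j}$,

$$\|P_{U_j}Hx\|^2\le\frac{\beta u}M\cdot\frac{(18+\theta_{l-1})\lambda^2}{\sqrt u}\le\frac{2\beta\theta_{l-1}c_j^2\lambda^2}M .$$

Since $\bar v_i^\top H\bar v_i=\sum_{j\le i}v_j^\top H(\bar v_j+\bar v_{j-1})$, we obtain

$$|\bar v_i^\top H\bar v_i|\le2\lambda\sqrt{2\beta\theta_{l-1}/M}\ \sum_jc_j\|v_j\|\le\theta_l\lambda^2/\sqrt M .$$

Take $l=L$, $M=N$ and the last index $i$. $\square$

### 3.4 Bounding the Error

**Theorem 3.5.** Let $K$ be a compact symmetric convex set given by a separation oracle, and let the noise be Gaussian. If

$$N\ge C\,(L\log(mn))^5\,n^{2^{1-L}}\ \frac{\Gamma_m(\epsilon)}{\epsilon^2},$$

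then an estimator $\hat\nu$ with running time $(mn)^{O(L)}N^{O(1)}$ satisfies

$$\|\hat\nu-\mu\|\le CR\epsilon\sqrt{\log(1/\epsilon)}$$

with probability at least $1-1/n$, for every $\mu\in K$ and every adversary.

*Proof.* Let $\delta=C'\epsilon\sqrt{\log(1/\epsilon)}$ with $C'$ large, so that $\Gamma_m(\delta)\le\Gamma_m(\epsilon)$. If $\Gamma_m(\delta)=0$, every point of $K$ has norm below $R\delta$ and we output zero. Otherwise take $\mathcal U$, $\lambda$ and $\mathcal T$ from Lemma 3.3.

For $Z\sim\mathcal N(0,I)$, Gaussian concentration gives

$$\mathbb Eh(Z)\le\lambda\,\mathbb E\|Z\|_{\mathcal U}\le\lambda\big(2\lambda+\sqrt{2\log|\mathcal U|}\big).$$

So Lemma 3.1 applies with $k=C\lambda^4\log(mn)$, and $k\le N\epsilon^2$ by the assumption on $N$.

Solve (3.1) with $\mathcal H=\mathcal H_L(N)$. On the events of Lemmas 3.1 and 3.4(a), the program is feasible and $|v^\top Hv|\le\epsilon$ on $\mathcal T$. Proposition 3.2 then gives $h(\hat\mu-\mu)\le\delta/4$.

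Find $\hat\nu\in K$ with $h(\hat\mu-\hat\nu)\le\delta/2$, which is again a convex problem. The point $(\hat\nu-\mu)/2$ lies in $K$, and its value of $h$ is less than $\delta$. By Lemma 3.3, $\|\hat\nu-\mu\|<2R\delta$. $\square$

**Remark 3.6.** For $L=\lceil\log_2\log_2n\rceil$ the factor $n^{2^{1-L}}$ is at most $4$. The sample sizes in Theorems 2.1 and 3.5 then agree up to powers of $R$ and $\log(mn)$, and the errors agree up to $\sqrt{\log(1/\epsilon)}$. For constant $L$ and polynomial $m$, the estimator runs in polynomial time and loses an arbitrarily small power of $n$ in the sample size.

## 4 Solid Sets

For solid sets we can use coordinate subspaces as containers. Components then have disjoint supports, so no recursion is needed. Neither is an oracle for $K$.

### 4.1 Containers for Set Families

**Lemma 4.1.** Let $\mathcal S$ be a nonempty family of nonempty subsets of $[n]$, and put $\omega=\omega_D(\mathcal S)$.

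(a) There is a family $\mathcal U$ of at most $2n^D$ nonempty sets such that every $S\in\mathcal S$ has some $U\in\mathcal U$ with $|S\cap U|^2\ge\omega|U|/\log(en)$.

(b) Conversely, let $\mathcal U$ be any family of nonempty sets. If every $S\in\mathcal S$ has some $U\in\mathcal U$ with $|S\cap U|^2\ge x|U|$, then $\omega\ge x|\mathcal U|^{-1/D}$.

*Proof.* (a) Let $y$ be the point of smallest norm in the convex hull of the tensors $1_S^{\otimes D}$. Then $\|y\|^2=\omega^D$, and by optimality

$$\langle y,1_S^{\otimes D}\rangle\ge\|y\|^2=\omega^{D/2}\|y\|\quad\text{for all }S\in\mathcal S.$$

For a prefix $\mathbf i=(i_1,\dots,i_j)$, let $f(\mathbf i)$ be the Euclidean norm of the entries of $y$ that begin with $\mathbf i$. For $j<D$ put $q_{\mathbf i}(i)=f(\mathbf i,i)/f(\mathbf i)$. This is a nonnegative unit vector; if $f(\mathbf i)=0$, take any such vector. Then

$$y_{i_1\dots i_D}=\|y\|\prod_{j=1}^Dq_{(i_1,\dots,i_{j-1})}(i_j).$$

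Suppose $\langle q_{\mathbf i},1_S\rangle<\sqrt\omega$ for every prefix. Summing over $i_D\in S$, then over $i_{D-1}\in S$, and so on, contradicts the optimality inequality. So some prefix has $\langle q_{\mathbf i},1_S\rangle\ge\sqrt\omega$. Apply Lemma 1.3 to $Q=\operatorname{diag}(q_{\mathbf i})$ and $b=1_S$. There are at most $2n^{D-1}$ prefixes, and each contributes $n$ sets.

(b) Assign a suitable $U$ to each $S$. Two independent draws receive the same $U$ with probability at least $1/|\mathcal U|$. Given that $U$, their expected overlap is at least $\sum_{i\in U}\mathbb P(i\in S\mid U)^2$, which is at least $x$ by Cauchy–Schwarz. Jensen's inequality finishes the proof. $\square$

### 4.2 The Algorithm and Its Error

Let $A$ be a large constant, and set

$$\ell=\log(enN),\qquad\rho=\max(\psi_D,\epsilon),\qquad\tau^2=A\ell^2\rho^2,\qquad u_*=N\ell\rho^4/\epsilon^2 .$$

The *levels* are the numbers $a=2^j\sqrt{A\ell/N}$, $j\ge0$, that do not exceed $2\tau$. For each level put $s_a=\lfloor\tau^2/a^2\rfloor+1$. Let $\mathcal U_a$ consist of the sets of size at most $u_*$ that Lemma 4.1(a) gives for $\mathcal S(a,s_a)$; if that family is empty, so is $\mathcal U_a$. A *piece* at level $a$ is a set $M\subseteq U$ with $U\in\mathcal U_a$ and $|M|\ge s_a\sqrt{|U|/u_*}$.

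Finally, put $\phi(s)=C_1(\sqrt{s\ell/N}+s\ell/N)$ with $C_1$ large. The algorithm has three steps.

1. Solve (3.1) under the constraints $\|H_W\|_{\rm op}\le\phi(|W|)$ for all $W=U\cup U'$ with $U,U'\in\bigcup_a\mathcal U_a$. Call the output $\hat\mu^{(1)}$.
2. At each level $a$, remove disjoint pieces from $\{i:|\hat\mu^{(1)}_i|\ge a/2\}$ until it contains none. Let $\hat S_a$ be their union, and put $\hat S=\bigcup_a\hat S_a$.
3. Solve (3.1) under the single constraint $\|H_{\hat S}\|_{\rm op}\le\phi(|\hat S|)$. Return the output with the coordinates outside $\hat S$ set to zero.

**Theorem 4.2.** Let $K$ be solid, and let the noise be sub-Gaussian with identity covariance. If $\psi_D^2\le\epsilon$, the algorithm runs in time $n^{O(D)}N^{O(1)}$. For every $\mu\in K$ and every adversary, its output $\hat\nu$ satisfies

$$\|\hat\nu-\mu\|^2\le C\ell^3\big(\eta_0^2+\epsilon^2+\psi_D^2\big)$$

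with probability at least $1-1/n$.

**Remark 4.3.** A solid set contains the box with half-widths $\min(|\mu_i|,N^{-1/2})$ around the origin, so $\eta_0^2\lesssim\mathfrak R$ by [11]. Also $\epsilon^2\wedge\operatorname{diam}(K)^2\lesssim\mathfrak R$ by [22]. Returning zero when $\operatorname{diam}(K)<\epsilon$, we obtain squared error $C\ell^3(\mathfrak R+\psi_D^2)$. The first term is needed by every estimator, and Theorem 2.2 matches the second. The loss $\ell^3$ does not depend on $D$.

**Remark 4.4.** The trade-off ends at the statistical rate. Suppose $D=\lfloor N\epsilon^2\rfloor\ge\log n$, let $(a,s)$ be admissible in Definition 1.2, and put $j=\min(s,\lfloor D/\log n\rfloor)$. Lemma 4.1(b), with all $j$-sets as containers, gives $\omega_D\ge j/e$. If $j=s$, then $sa^2\le C\epsilon^2$. Otherwise $a^2\le C\sqrt\ell/N$, so $sa^2\le C\sqrt\ell\,\eta_0^2$. Hence $\psi_D^2\le C(\sqrt\ell\,\eta_0^2+\epsilon^2)$.

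## 5 Examples

We use one standard fact. The overlap of two uniform $k$-subsets of a $d$-element set satisfies $\mathbb Ee^{|S\cap S'|}\le e^{2k^2/d}$, and therefore

$$\big(\mathbb E|S\cap S'|^D\big)^{1/D}\le C(k^2/d+D).\tag{5.1}$$

### 5.1 Structured Sparsity

Let $\mathcal F$ be any family of supports that is closed under taking subsets, and let $K=\{\mu:\operatorname{supp}\mu\in\mathcal F\}$. Write $\mathcal F_s$ for its members of size $s$. Directly from the definition,

$$\psi_D^2=\epsilon\sqrt{\Delta_D/N},\qquad\Delta_D=\max_s\frac{s^2}{\omega_D(\mathcal F_s)}.$$

Moreover $N\eta_0^2=\max_{S\in\mathcal F}|S|\le\Delta_D$. So the sample size for error $\tilde O(\epsilon)$ in time $n^{O(D)}$ is $\Delta_D/\epsilon^2$.

For instance, split $[n]$ into groups of size $u$ and allow $k$ active groups. For $D\ge\log n$,

$$\Delta_D\ \tilde\asymp\ \min\Big(n,\ \frac{k^2u}{\min(k,D)}\Big).$$

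The lower bound follows from (5.1) and $\omega_D\le s$, with $k$ uniformly chosen groups. For the upper bound, use Lemma 4.1(b) with the container $[n]$, and again with all unions of $\min(k,\lfloor D/\log n\rfloor)$ groups. The case $u=1$ recovers $k^2/\epsilon^2$ and interpolates down to $k/\epsilon^2$.

### 5.2 Besov Bodies

Give level $j\le J$ of a wavelet expansion $2^j$ coordinates, and assume $N\le n\le N^{O(1)}$. Fix $0<q\le2$ and $\alpha\ge1/q$, put $\gamma=\alpha+1/2-1/q$, and let

$$K=\{\mu:\ 2^{j\gamma}\|\mu_{j\cdot}\|_q\le1\text{ for all }j\}.$$

Write $\kappa=\epsilon/\sqrt N$ and $\zeta=2\gamma+1/q$. For large $N$ and polylogarithmic $D\ge\log n$, we claim that $\psi_D^2\ \tilde\asymp\ \kappa^{1-1/(2\zeta)}$.

For the lower bound, take $s=\lfloor\sqrt d\rfloor$ uniform coordinates in a level of size $d$, with $a^2=d^{-\zeta}$. By (5.1), this is admissible once $d^{2\zeta}\ge CD/\kappa^2$. Choose the smallest such $d$.

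For the upper bound, let $(a,s)$ be admissible. Each $S\in\mathcal S(a,s)$ has $s'\ge s/(J+1)$ elements in some level, of size $d$ say. Lemma 4.1(b), with levels and singletons as containers, gives an $S$ for which $a^4\max(1,s'^2/d)\le C\kappa^2$. Put $t=\min(s',\sqrt d)$. Then

$$a^2s'\le C\kappa t,\qquad a^2s'\le d^{-2\gamma}s'^{\,1-2/q}\le t^{1-2\zeta}.$$

Eliminating $t$ proves the claim.

Since $\zeta>1$, the condition $\psi_D^2\le\epsilon$ holds for large $N$. With the classical value of $\eta_0$ [10], the efficient rate is, up to logarithms,

$$N^{-\frac{2\alpha}{2\alpha+1}}+\epsilon^2+\Big(\frac{\epsilon}{\sqrt N}\Big)^{\frac{4\alpha'}{4\alpha'+1}},\qquad\alpha'=\alpha+\frac14-\frac1{2q}.$$

The exponent $\alpha'$ is the one found in nonparametric testing by [17]. For $q=2$ the last term is negligible, while for $q<2$ it creates a gap. When $\alpha=q=1$, error $\epsilon$ requires $\epsilon^{-3}$ samples statistically and $\epsilon^{-10/3}$ at polylogarithmic degree.

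### 5.3 Sets That Are Not Solid

Let $K$ be a symmetric polytope with at most $m$ vertices, each of norm at most $r$. Every $b\in T(\epsilon)$ has inner product at least $(R\epsilon)^2/2$ with some vertex. The pigeonhole principle gives $\Gamma_m(\epsilon)\le16(r/R\epsilon)^4$, with no incoherence assumption.

Now let $K$ be a nuclear norm ball of radius at least $R\epsilon$ in $(\mathbb R^d)^{\otimes j}$. Take $b$ to be a product of $j$ independent uniform sign vectors, scaled to norm $R\epsilon$. With $t=\lceil\log m\rceil$ and $m\ge3$, Hölder's inequality gives

$$\operatorname{cor}_m^2\le m^{2/t}\big(\mathbb E\langle b,b'\rangle^{2t}\big)^{1/t}\le e^2(R\epsilon)^4(2t/d)^j .$$

So $\Gamma_m(\epsilon)\ \tilde\asymp\ d^j=n$ for fixed $j$. In the statistical query model, low rank saves only logarithmic factors over the unconstrained sample size.

## 6 Discussion and Future Work

Local entropy counts how many well-separated signals a constraint contains. The quantities $\Gamma_m$ and $\psi_D$ measure how nearly uncorrelated those signals can be. Our results show that when they cannot be nearly uncorrelated, the correlation can be used by a convex program, even against an adaptive adversary.

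Several questions remain. For general convex sets we have a statistical query lower bound but no matching low-degree bound, and the theory is sharp only for errors within logarithmic factors of $\epsilon$. We do not treat convex sets without symmetry, solid sets with $\psi_D^2>\epsilon$, or noise with unknown covariance. It would also be useful to know for which descriptions of $K$ the containers can be found quickly.

## Appendix A. Proofs for Section 2

Expand the likelihood ratio of $Q_b$ with respect to $\mathcal N(0,I)$ in Hermite polynomials. The degree-$j$ components for $b$ and $b'$ have inner product $k_j^2\langle b,b'\rangle^j/j!$, where

$$k_j=1-p+p\big(-\tfrac{1-p}p\big)^j .$$

Here $k_0=1$, $k_1=0$, and $|k_j|\le2p^{1-j}$ for $j\ge2$. So $\Phi(t)=\sum_jk_j^2t^j/j!$ satisfies

$$|\Phi(t)-1|\le4t^2/p^2\ \text{ if }|t|\le p^2,\qquad|\Phi(t)-1|\le e^{|t|/p^2}\ \text{ for all }t.\tag{A.1}$$

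**Proof of Theorem 2.1.** Choose $\pi$ on $T(\epsilon)$ such that $\kappa=\operatorname{cor}_m(\pi)$ satisfies $\kappa^2\le2R^4\epsilon^4/\Gamma$. The assumption on $\Gamma$ gives $\kappa\le p^2/(9R^2)$. Each $b$ in the support has $\|b\|\le3Rp$ and lies within $\epsilon$ of some $\nu\in K$ with $\|\nu\|=R\epsilon$. Thus

$$\operatorname{TV}(Q_b,\mathcal N(\nu,I))\le p+\epsilon/\sqrt{2\pi}\le\epsilon,$$

so $Q_b$ is admissible for $\nu$.

Fix $b'$ in the support and let $A'=\{b:|\langle b,b'\rangle|>p^2\}$. If $\pi(A')\ge1/m$, testing $\mathbb E[bb^\top\mid A']$ against $b'$ gives $\kappa>p^4/\|b'\|^2\ge p^2/(9R^2)$, which is false. Hence $\pi(A')<1/m$.

Let $\pi(A)\ge m^{-1/2}$, and draw $b,b'$ independently from $\pi(\cdot\mid A)$. Then $\mathbb E\langle b,b'\rangle^2\le\kappa^2$, and $|\langle b,b'\rangle|>p^2$ has probability at most $m^{-1/2}$. By (A.1),

$$\mathbb E\,\Phi(\langle b,b'\rangle)-1\le4\kappa^2/p^2+e^{9R^2}m^{-1/2}<1/(2N).\tag{A.2}$$

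The left side is the $\chi^2$ divergence of $\mathbb E[Q_b\mid A]$ from $\mathcal N(0,I)$.

Consider a query $f$, with means $f_0$ under $\mathcal N(0,I)$ and $f_b$ under $Q_b$. Suppose $f_0$ is not a valid answer for $Q_b$. Then

$$\operatorname{Var}_0f\le f_0(1-f_0)\le f_b(1-f_b)+|f_b-f_0|\le2N(f_b-f_0)^2 .$$

By (A.2) and Cauchy–Schwarz, the set of such $b$ with a given sign of $f_b-f_0$ has measure less than $m^{-1/2}$.

Answer every query with $f_0$. For $b\sim\pi$, all answers are valid for $Q_b$ except with probability $1/50$. They are also valid for $\mu=0$, so a correct algorithm returns a vector of norm below $R\epsilon/2$ with probability $2/3$. Under $Q_b$ it then fails with average probability at least $2/3-1/50>1/3$. $\square$

**Proof of Theorem 2.2.** Choose an admissible pair with $sa^2\ge\psi_D^2/2$, and a law attaining $\omega_D(\mathcal S(a,s))$. Draw $S$ from this law. Let $\mu$ have independent uniform signs and magnitude $a/10$ on $S$, and vanish elsewhere. Then $\mu\in K$ and $\|\mu\|\ge\psi_D/15$.

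For an independent copy $\mu'$, the odd moments of $\langle\mu,\mu'\rangle$ vanish. For $d\le D$,

$$\mathbb E\langle\mu,\mu'\rangle^{2d}\le(2d)^d(a/10)^{4d}\,\mathbb E|S\cap S'|^d\le\big(2d\cdot10^{-4}\epsilon^2/N\big)^d .$$

Let $\varphi_j\ge0$ be the coefficient of $t^j$ in $\Phi(t)^N$. Take $t^2=dp^2/(4N)$, which satisfies $t\le p^2$ because $d\le N\epsilon^2$. By (A.1),

$$\varphi_{2d}\le t^{-2d}e^{4Nt^2/p^2}=\big(16eN/(d\epsilon^2)\big)^d .$$

The projection of $d\mathbb P_1/d\mathbb P_0-1$ on polynomials of degree at most $2D$ therefore has squared norm

$$\sum_{d=1}^D\varphi_{2d}\,\mathbb E\langle\mu,\mu'\rangle^{2d}\le\sum_{d\ge1}(32e\cdot10^{-4})^d<1/100 .$$

Cauchy–Schwarz gives the claim. $\square$

## Appendix B. Proofs for Section 3

**Proof of Lemma 3.1.** We use the matrix deviation inequality [19]. If $\Xi_I$ has the rows $\xi_i$, $i\in I$, then with probability at least $1-2e^{-t}$,

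$$\sup_{v\in\mathcal T}\big|\|\Xi_Iv\|-\sqrt{|I|}\,\|v\|\big|\le C(\sqrt k+\sqrt t).$$

Taking $I=[N]$ and $t=k$ gives the second condition. For the third, it suffices to treat indicators of sets of size $\lceil4\epsilon N\rceil$. Take a union bound over them with $t=k+C\epsilon N\log(1/\epsilon)$. The first condition follows from Talagrand's comparison inequality [24, Section 8.6]: for the sub-Gaussian vector $N^{-1/2}\sum_i\xi_i$, the supremum over $\mathcal T$ is at most $C(\sqrt k+\sqrt t)$ with probability $1-2e^{-t}$. $\square$

**Proof of Proposition 3.2.** Let $G$ be a set of exactly $g$ uncorrupted indices. For feasibility, take $w=1_G$, $w_{ij}=w_iw_j$ and $H=H^*$. The matrix in (3.1) is then dominated by the covariance matrix of the full clean sample, which is at most $I+H^*$.

Now take any solution. Put $y_i=\langle v,X_i-\mu\rangle$, so that $y_i=z_i$ on $G$, and let

$$\gamma=\epsilon\log(1/\epsilon)+\sqrt{k/N}+k/N .$$

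Define $d_{ij}=1-w_{ij}$ on $G\times G$ and $d_{ij}=1$ elsewhere. The constraints give

$$\sum_{i,j}d_{ij}\le N^2-g^2+2g(N-g)\le4\epsilon N^2 .$$

So regularity applies with $p_i=N^{-1}\sum_jd_{ij}$, and

$$\frac1{2N^2}\sum_{i,j\in G}w_{ij}(z_i-z_j)^2\ge\frac1N\sum_iz_i^2-\bar z^2-\frac2N\sum_ip_iz_i^2\ge\|v\|^2-C\gamma .$$

Subtracting this from the matrix inequality in (3.1), we get

$$\frac1{N^2}\sum_{i\notin G,\ j\in G}w_{ij}(y_i-z_j)^2\le|v^\top Hv|+C\gamma .$$

We have $\sum_{j\in G}w_{ij}\ge(2g-N)w_i\ge\frac34Nw_i$ and $\sum_{i\notin G}w_{ij}\le\epsilon N$. Together with $y_i^2\le2(y_i-z_j)^2+2z_j^2$, these yield

$$\frac1N\sum_{i\notin G}w_iy_i^2\le C\big(|v^\top Hv|+\gamma\big).$$

Finally, put $p_i'=1-w_i1_G(i)$, so that $\sum_ip_i'\le2\epsilon N$. Then

$$\frac gN\langle v,\hat\mu-\mu\rangle=\bar z-\frac1N\sum_ip_i'z_i+\frac1N\sum_{i\notin G}w_iy_i .$$

By Cauchy–Schwarz, the square of the right side is at most $C(k/N+\epsilon\gamma+\epsilon|v^\top Hv|)$. Since $\epsilon\gamma\le C(\epsilon^2\log(1/\epsilon)+k/N)$, the result follows. $\square$

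**Proof of Lemma 3.3.** Write $\eta=R\delta$. Let $T_0$ be an $(\eta/\lambda)$-net of $T(\delta)$ with $\log|T_0|\le Cn\log n$. Call a point $b$ *served* by the current family if $\|b\|_{\mathcal U}\ge2\eta/\lambda$.

Apply Definition 1.1 to the uniform law on the unserved points of $T_0$. We obtain a set $A$, containing at least a fraction $1/m$ of them, such that $Q=\mathbb E[bb^\top\mid A]$ has $\|Q\|_F\ge\eta^2/\sqrt\Gamma$. On $A$, the quantity $b^\top Qb/\|Q\|_F$ has mean $\|Q\|_F$ and is at most $9\eta^2/4$. Since $\Gamma\le16n$, it is at least $\eta^2/(2\sqrt\Gamma)$ on a fraction $1/(18\sqrt n)$ of $A$.

By Lemma 1.3, adding the $n$ leading eigenspaces of $Q$ serves all these points. After at most $1+18m\sqrt n\log|T_0|$ rounds, all of $T_0$ is served, and $|\mathcal U|\le Cmn^3$.

As $\|\cdot\|_{\mathcal U}\le\|\cdot\|$, we have $\|b\|_{\mathcal U}\ge\eta/\lambda$ on all of $T(\delta)$. A container with $c_U>2\lambda$ cannot witness this inequality, so we discard it.

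Let $\nu\in K$ with $\|\nu\|=\eta$. The ball of radius $\delta$ around $\nu$ lies in $T(\delta)$. It is therefore disjoint from the open convex set $\{b:\|b\|_{\mathcal U}<\eta/\lambda\}$. By separation, there is a unit vector $v$ with

$$\langle v,\nu\rangle-\delta\ge(\eta/\lambda)\|v\|_* .$$

This gives both $\langle v,\nu\rangle\ge\delta$ and $\|v\|_*\le\lambda$. Longer points of $K$ are handled by scaling them down. $\square$

**Proof of Lemma 3.4(a).** Put $t=C'L\log(mn)$ with $C'$ large, and choose the constant in $\beta$ so that $\beta\ge Ct^2$. Let $\Xi$ be an $M\times n$ standard Gaussian matrix and $H=\Xi^\top\Xi/M-I$. Let $f_l$ be the supremum over $M$ of $\mathbb P(H\notin\mathcal H_l(M))$.

We use the fact that the singular values of an $M\times u$ standard Gaussian matrix lie within $\sqrt u+\sqrt{2t}$ of $\sqrt M$, except with probability $2e^{-t}$. In particular $f_0\le2e^{-t}$.

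Fix $U$ with $u=\dim U\le M$. Let $V$ be an $M\times u$ matrix, depending only on $\Xi P_U$, whose orthonormal columns span the range of $\Xi P_U$. Let $\Xi_0$ be an independent $u\times n$ standard Gaussian matrix. Since $\Xi P_U$ and $\Xi P_{U^\perp}$ are independent,

$$\Xi_1=V^\top\Xi P_{U^\perp}+\Xi_0P_U$$

is a $u\times n$ standard Gaussian matrix. Moreover,

$$P_UH=P_UHP_U+M^{-1}(\Xi P_U)^\top V(\Xi_1-\Xi_0P_U).$$

Except with probability $4e^{-t}$,

$$\|P_UHP_U\|_{\rm op}\le Ct\sqrt{u/M},\qquad\|\Xi P_U\|_{\rm op}^2\le CtM,\qquad\|\Xi_0P_U\|_{\rm op}^2\le Ctu .$$

On this event, every $x$ satisfies

$$\|P_UHx\|^2\le\frac{\beta u}M\big(\|x\|^2+\|\Xi_1x\|^2/u\big).$$

This is (3.2) with $H^U=\Xi_1^\top\Xi_1/u-I$, a matrix of the same form as $H$ with $u$ in place of $M$. Hence $f_l\le|\mathcal U|(4e^{-t}+f_{l-1})$. It follows that $f_L\le4(2|\mathcal U|)^Le^{-t}\le1/(2n)$. $\square$

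## Appendix C. Proofs for Section 4

**Proof of Theorem 4.2.** We have $N^{-1/2}\le\rho$ and $\rho^2\le\epsilon$. So there are between $1$ and $C\ell$ levels, and $u_*\le N\ell$. The programs have size $n^{O(D)}N^{O(1)}$.

*Step 1: error on an arbitrary set.* For each $s\le n$, apply Lemma 3.1 to the $s$-sparse unit vectors with $k=Cs\ell$. All these events hold together with probability at least $1-1/n$, and we work on their intersection. Then $\|H_W^*\|_{\rm op}\le\phi(|W|)$ for every $W$, so both programs are feasible. By Proposition 3.2, the error $\Delta=\hat\mu-\mu$ of either program satisfies, for every $S\subseteq[n]$,

$$\|\Delta_S\|^2\le C_2\big(|S|\ell/N+\epsilon^2\ell+\epsilon\|H_S\|_{\rm op}\big).\tag{C.1}$$

Until the last step, $\Delta$ and $H$ refer to the first program.

*Step 2: large sets of signal coordinates contain pieces.* Fix a level $a$, and let $I_a=\{i:|\mu_i|\ge a\}$. Suppose $|I_a|\ge s_a$. By solidity, every $s_a$-subset of $I_a$ belongs to $\mathcal S(a,s_a)$.

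Let $a'\le a$ satisfy $s_aa'^2>\rho^2$. Then $(a',s_a)$ is not admissible in Definition 1.2, and $\mathcal S(a',s_a)\supseteq\mathcal S(a,s_a)$. Letting $a'^2$ decrease to $\rho^2/s_a$, we find

$$\omega_D(\mathcal S(a,s_a))\ge s_a^2\epsilon^2/(N\rho^4).$$

By Lemma 4.1(a), each $S\in\mathcal S(a,s_a)$ has a container with $|S\cap U|\ge s_a\sqrt{|U|/u_*}$. This forces $|U|\le u_*$. Thus every subset of $I_a$ with at least $s_a$ elements contains a piece.

*Step 3: the error is small on most of a union of pieces.* Let $M$ be a disjoint union of pieces at level $a$, and let $F=\{i\in M:|\Delta_i|\ge a/4\}$. We claim that

$$|F|\le|M|/2+C_3\ell^2\epsilon^2/a^2,\tag{C.2}$$

where $C_3$ does not depend on $A$.

For each power of two $u$, let $M^u$ be the union of those pieces whose containers have size in $[u,2u)$. Their number $r$ satisfies $r\le|M^u|\sqrt{u_*/u}/s_a$. A vector $v$ supported on $M^u$ splits into parts $v_1,\dots,v_r$ with disjoint supports, and

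$$|v^\top Hv|\le\phi(4u)\Big(\sum_j\|v_j\|\Big)^2\le r\,\phi(4u)\|v\|^2 .$$

Since $u\le N\ell$, we have $\phi(4u)\le6C_1\ell\sqrt{u\ell/N}$. Using $s_aa^2>A\ell^2\rho^2$, we get

$$\epsilon\|H_{M^u}\|_{\rm op}\le6C_1\ell^2\rho^2|M^u|/s_a\le6C_1a^2|M^u|/A .$$

Also $\ell/N\le a^2/A$. So (C.1) gives

$$\frac{a^2}{16}|F\cap M^u|\le C_2\epsilon^2\ell+\frac{C_2(1+6C_1)}A\,a^2|M^u| .$$

Sum over the at most $2\ell$ values of $u$. For $A\ge32C_2(1+6C_1)$ this proves (C.2). We also require $A\ge\max(16,2C_3)$.

*Step 4: few coordinates are missed.* Let $I_a'=\{i\in I_a:|\hat\mu_i^{(1)}|\ge a/2\}$. When the selection stops, $I_a'\setminus\hat S_a$ contains no piece. By Step 2 it has at most $s_a-1$ elements.

Next, remove disjoint pieces from $I_a\setminus I_a'$ until at most $s_a-1$ elements remain, and let $M$ be their union. On $M$ we have $|\Delta_i|\ge a/2$. So (C.2) gives $|M|\le2C_3\ell^2\epsilon^2/a^2\le\tau^2/a^2$, and hence $|M|\le s_a-1$. Altogether,

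$$|I_a\setminus\hat S|\le3(s_a-1)\le3\tau^2/a^2 .$$

The top level exceeds $\tau$, so it has $s_a=1$ and no coordinate above it is missed. At any other level, the missed coordinates with $a\le|\mu_i|<2a$ have energy at most $12\tau^2$. The coordinates below the lowest level have energy at most $A\ell\eta_0^2$. Therefore

$$\|\mu_{\hat S^c}\|^2\le C(\ell\eta_0^2+\ell^3\rho^2).\tag{C.3}$$

*Step 5: few coordinates are selected.* Each $i\in\hat S_a$ has either $|\mu_i|\ge a/4$ or $|\Delta_i|\ge a/4$. Since $a/4\ge N^{-1/2}$, at most $N\eta_0^2$ coordinates are of the first kind. Applying (C.2) to $M=\hat S_a$ gives

$$|\hat S_a|\le2N\eta_0^2+2C_3\ell^2\epsilon^2/a^2 .$$

Summing over the levels, we obtain $|\hat S|\le C\ell N(\eta_0^2+\epsilon^2)$.

Finally, apply (C.1) to the second program with $S=\hat S$. Since $\epsilon\phi(s)\le C(\epsilon^2+s\ell/N)$,

$$\|(\hat\nu-\mu)_{\hat S}\|^2\le C\big(|\hat S|\ell/N+\epsilon^2\ell\big)\le C\ell^2(\eta_0^2+\epsilon^2).$$

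Adding (C.3) completes the proof. $\square$
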